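\documentclass[prd,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Nonlinear Renormalization Group flow of Inhomogeneous Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late-time renormalization group flow of vacuum $G_2$ cosmologies is
determined for localized inhomogeneities of any size and polarization. If
the Kasner parameter $\kappa$ of the background is less than one, every
solution converges inside the light-cone to a cosoliton whose anomalous
dimensions are computed from the data. This holds in any dimension and
with massless scalar fields. The threshold is sharp. In four dimensions,
for $\kappa>1$, a fixed point is reached if and only if
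$\lceil\kappa\rceil-1$ charges vanish. Otherwise the logarithm of the
conformal factor grows as $(\ln t)^3$, with an explicit coefficient.
\end{abstract}

\maketitle

\section{Introduction}

How much of its initial inhomogeneity does an expanding universe
remember? The $G_2$ cosmologies, which have two commuting spacelike
Killing vectors, are the simplest setting in which this can be asked of
nonlinear gravitational waves. Experience with Bianchi models~\cite{WE}
suggests that late times are described by self-similar solutions, so that
only a few exponents survive. Such solutions are the fixed points of a
renormalization group (RG) map~\cite{BKL}.

Ib\'a\~nez and Jhingan~\cite{IJ} found these fixed points for diagonal
vacuum $G_2$ metrics. They are the soliton solutions outside a light-cone
and the cosoliton solutions inside it~\cite{BV}. From diagonal linear
modes they concluded that the former are stable and the latter unstable,
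and they left scalar fields and higher dimensions open. For cylindrical
waves, Harada and Jhingan~\cite{HJ} later observed that the growing modes
are removed by a condition of no incoming waves. Both analyses are linear
and have one polarization. Nonlinear results are known in other settings.
For compact spatial sections, where the waves cannot escape, the future
asymptotics were obtained by Jurke~\cite{J} for one polarization and by
Ringstr\"om~\cite{R} for two. On the line, Mu\~noz and
Trespalacios~\cite{MT} proved small-data global existence for nearly
constant orbit area, and local energy decay when the time derivative of
the area decays. To our knowledge, it has not been determined when the RG
flow of~\cite{IJ} converges, or to what, once the second polarization is
present.

In this paper we settle this question for localized inhomogeneities of
arbitrary size. Let $\kappa\ge0$ be the Kasner parameter of the
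background, whose orbit metric is $t^{1-\kappa}dx^2+t^{1+\kappa}dy^2$. For
$\kappa<1$ the cosolitons attract every solution, also in higher
dimensions and with massless scalar fields (Theorem~\ref{T1}). For
$\kappa\ge1$ we decide, for every four-dimensional solution, whether it
converges. Generic ones with $\kappa>1$ do not, and we find the law that
replaces self-similarity (Theorem~\ref{T2}).

The main tool is a scale-invariant functional that decreases along the
flow. It comes from a variant of Moncrief's light-cone estimate~\cite{M},
in which we subtract the Kasner background and use the norms of the null
derivatives in place of their squares. For $\kappa\ge1$ we also use the
Gowdy-to-Ernst map and the inversion. Rendall and Weaver~\cite{RW} used
these to construct spikes at the singularity, and they were iterated
in~\cite{R2,L}. The first was applied in the expanding direction
in~\cite{LS}.

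Section~\ref{example} illustrates the method on diagonal metrics and
proves the linear estimate needed later. Section~\ref{general} treats the
nonlinear flow for $\kappa<1$, and Section~\ref{four} the four-dimensional
case with $\kappa\ge1$. The results are discussed in
Section~\ref{discuss}.

\section{The RG flow: an illustrative example}\label{example}

Consider first the diagonal vacuum metrics
\begin{equation}
ds^2=f^2(dz^2-dt^2)+t\,(e^{P}dx^2+e^{-P}dy^2),\qquad P=-\kappa\ln t+p .
\end{equation}
Throughout, $\xi=t-z$ and $\eta=t+z$, and coordinate subscripts denote
derivatives. The equation $P_{tt}+P_t/t=P_{zz}$ says that
$w=(u,v)=(p_\eta,-p_\xi)$ solves
\begin{equation}\label{tel}
u_\xi=\frac{v-u}{4t},\qquad v_\eta=\frac{u-v}{4t}.
\end{equation}
With $\bar u=\sqrt t\,u$ and $\bar v=\sqrt t\,v$, this is
\begin{equation}\label{mild}
\begin{split}
\bar u(t,z)&=\bar u(s,z+t-s)+\int_s^t\bar v(r,z+t-r)\,\frac{dr}{2r},\\
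\bar v(t,z)&=\bar v(s,z-t+s)+\int_s^t\bar u(r,z-t+r)\,\frac{dr}{2r}.
\end{split}
\end{equation}
Iteration solves (\ref{mild}) for any integrable data. The evolution
preserves positivity, propagates at unit speed and conserves the
\emph{mass} $\int(u+v)\,dz$. It commutes with the scaling
$w\mapsto Lw(Lt,Lz)$, which preserves the norm
$\|w\|=\int(|u|+|v|)\,dz$.

Put $\theta=\arcsin(z/t)$ for $|z|<t$, and $\theta=\pm\pi/2$ for
$\pm z\ge t$. A scale-invariant solution of (\ref{mild}) with unit mass is
$w^*=(u^*,v^*)$, where
\begin{equation}\label{star}
u^*=\frac{\theta_\eta}{\pi}=\frac1{2\pi t}\sqrt{\frac\xi\eta},\qquad
v^*=-\frac{\theta_\xi}{\pi}=\frac1{2\pi t}\sqrt{\frac\eta\xi}
\end{equation}
inside the cone and $w^*=0$ outside. Note that $u^*+v^*=\theta_z/\pi$.
System (\ref{tel}) describes a particle that reverses its direction at
rate $1/(2t)$, and (\ref{star}) is the known law of that
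process~\cite{GO}. Doeblin's argument for Markov chains shows that it
attracts other solutions.

\begin{lemma}\label{L1}
There is $\rho<1$ such that $\|w(6s)\|\le\rho\|w(s)\|$ for every solution
of (\ref{mild}) that has zero mass and is supported in $|z|\le2s$ at time
$s$.
\end{lemma}

\pf By scaling take $s=1$. Suppose first that the data are nonnegative,
with integrals $m_u$ and $m_v$. From (\ref{mild}),
\[
\bar v(t,z)\ge\frac1{2t}\int_1^tu(1,z-t+2r-1)\,dr=\frac{m_u}{4t}
\qquad\text{for }|z|\le t-3,
\]
and likewise $\bar u\ge m_v/(4t)$ there. Inserting the first bound into
(\ref{mild}) for $5\le r\le6$ gives $\bar u(6,z)\ge m_u/288$ for
$|z|\le1$. Hence $u(6,z)\ge c\,(m_u+m_v)$ on $[-1,1]$, with $c=1/1500$.

Now split data of zero mass into positive and negative parts, each of mass
$\|w(1)\|/2$. At $t=6$ the first components of both evolved parts are at
least $c\|w(1)\|/2$ on $[-1,1]$. This common piece cancels in the
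difference, so $\rho=1-2c$ works. \epf

Suppose that at $t=1$ the derivatives of $p$ have compact support, and let
$m=p(1,\infty)-p(1,-\infty)$. By the lemma, $\|w-mw^*\|$ decays as a power
of $t$. Thus $p-m\theta/\pi$ tends uniformly to a constant. Inside the
cone the limit is the cosoliton of~\cite{IJ}, whatever the value of
$\kappa$. The second polarization makes the equations nonlinear, and the
value of $\kappa$ will then matter.

\section{General Inhomogeneous Case}\label{general}

\subsection{Field equations and fixed points}

In $n+2$ dimensions we take
\begin{equation}
ds^2=f^2(dz^2-dt^2)+\gamma_{ab}\,dx^adx^b,\qquad\det\gamma=t^2,
\end{equation}
with $f$ and the positive $n\times n$ matrix $\gamma$ smooth functions of
$t$ and $z$. The vacuum equations are
\begin{gather}
(t\gamma^{-1}\gamma_\eta)_\xi+(t\gamma^{-1}\gamma_\xi)_\eta=0,
\label{field}\\
(\ln f)_\eta=\frac t4\tr(\gamma^{-1}\gamma_\eta)^2-\frac1{4t},\qquad
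(\ln f)_\xi=\frac t4\tr(\gamma^{-1}\gamma_\xi)^2-\frac1{4t}.\label{feq}
\end{gather}
The Kasner solutions are $\gamma=t^{2K}$, with
$K=\diag(k_1,\dots,k_n)$, $k_1\le\dots\le k_n$ and $\tr K=1$. Set
\begin{equation}
\kappa_{ij}=|k_i-k_j|,\qquad\kappa=k_n-k_1 .
\end{equation}
The RG map takes solutions to solutions and is given by
\begin{equation}\label{rg}
\gamma_L(t,z)=L^{-K}\gamma(Lt,Lz)L^{-K},\qquad
f_L(t,z)=\frac{f(Lt,Lz)}{f(L,0)} .
\end{equation}
Among its fixed points in $|z|<t$ are the cosolitons
\begin{equation}\label{cosol}
\gamma^*=\diag\big(t^{2k_i}e^{2\lambda_i\theta}\big),\qquad
f^*=t^{(|k|^2-|\lambda|^2-1)/2}\,(t^2-z^2)^{|\lambda|^2/2}\,
e^{(k\cdot\lambda)\theta},\qquad\sum_i\lambda_i=0 .
\end{equation}

We say that a solution \emph{converges} to a smooth fixed point $\gamma^*$
if, on compact subsets of $|z|<t$, $\gamma_L\to\gamma^*$ uniformly as
$L\to\infty$, while the first derivatives stay bounded and converge in
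$L^1$. By (\ref{feq}) the gradient of $\ln f_L$ is then locally bounded
and converges in $L^1_{\rm loc}$, so $f_L\to f^*$ locally uniformly. The
function $f^*$ is homogeneous of some degree $-\beta$, and
$f(2L,0)/f(L,0)\to2^{-\beta}$ gives $f(t,0)=t^{-\beta+o(1)}$.

To measure the departure from Kasner, write $\gamma=E^TE$ with $E$ upper
triangular and of positive diagonal. For a symmetric matrix $X$ let
$W(X)_{ij}=\operatorname{sgn}(j-i)X_{ij}$. Then $W(X)$ is antisymmetric,
and $T(X)=X+W(X)$ is the upper triangular matrix with symmetric part $X$.
Define symmetric matrices $A$ and $B$ by
\begin{equation}\label{AB}
E_\eta E^{-1}=\frac K{2t}+T(A),\qquad E_\xi E^{-1}=\frac K{2t}+T(B).
\end{equation}
We use the inner product $\langle X,Y\rangle=2\tr XY$, and from now on
\[
u=|A|,\qquad v=|B|,\qquad w=(u,v).
\]
Fix $R\ge0$ and let $\mathcal C=\{t\ge1,\ |z|\le t+R\}$. Its edges are the
null rays $\mathcal N_\pm=\{z=\pm(t+R),\ t\ge1\}$. We call a solution on
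$\mathcal C$ \emph{admissible} for $K$ if
\begin{equation}\label{adm}
\int_{\mathcal N_+}u\,d\eta+\int_{\mathcal N_-}v\,d\xi<\infty,\qquad
\sup_{\mathcal N_+}tu+\sup_{\mathcal N_-}tv<\infty .
\end{equation}
This says that a finite amount of radiation enters $\mathcal C$. It puts
no restriction on the data at $t=1$, $|z|<1+R$.

For example, take any data that agree for $|z|\ge1+R$, $R>0$, with the
soliton fixed points
\[
\gamma=\diag\big(t^{2k_i}
\exp[\,b_i^\pm+c_i^\pm\operatorname{arccosh}(|z|/t)]\big),
\]
where the constants may differ on the two sides and $c_i^\pm=0$ gives
Kasner. By causality this formula holds on $\mathcal N_\pm$. The
integrands in (\ref{adm}) are then $O(t^{-3/2})$, so the solution is
admissible. Data with tails are covered by Lemma~\ref{L3} below. Constants
$C$ and $O(\cdot)$ terms may depend on the solution and on an aperture
$\nu\in(0,1)$.

\subsection{A monotone functional}

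Let $S=K/(2t)+A$ and $S'=K/(2t)+B$, so that
$\gamma^{-1}\gamma_\eta=2E^{-1}SE$ and $\gamma^{-1}\gamma_\xi=2E^{-1}S'E$.
Put $D_\xi=\partial_\xi-[W(B),\cdot\,]$ and
$D_\eta=\partial_\eta-[W(A),\cdot\,]$. Equation (\ref{field}) reads
$D_\xi(tS)+D_\eta(tS')=0$. The symmetric part of the integrability
condition of (\ref{AB}) is $D_\xi S=D_\eta S'$. Hence both derivatives
equal $-(S+S')/(4t)$. The ordering of the $k_i$ gives
$[W(X),K]_{ij}=\kappa_{ij}X_{ij}$, and we obtain the exact system
\begin{equation}\label{sys}
D_\xi A=-\frac{A+MB}{4t},\qquad D_\eta B=-\frac{B+MA}{4t},\qquad
(MX)_{ij}=(1-2\kappa_{ij})X_{ij}.
\end{equation}
The nonlinear terms are commutators with antisymmetric matrices. They
rotate $A$ and $B$ and drop out of the equations for the norms.

Where $uv\ne0$ let $\hat A=A/u$, $\hat B=B/v$ and
\begin{equation}\label{eps}
\varepsilon=1+\langle\hat A,M\hat B\rangle
=\sum_{i,j}\Big[(1-\kappa_{ij})(\hat A+\hat B)_{ij}^2
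+\kappa_{ij}(\hat A-\hat B)_{ij}^2\Big].
\end{equation}
Elsewhere let $\varepsilon=1$. If $\kappa\le1$ then
$0\le\varepsilon\le2$. The functions $u$ and $v$ are locally Lipschitz,
and their derivatives vanish almost everywhere on their zero sets. So,
almost everywhere,
\begin{equation}\label{norms}
u_\xi=\frac{v-u-\varepsilon v}{4t},\qquad
v_\eta=\frac{u-v-\varepsilon u}{4t}.
\end{equation}
This is (\ref{tel}) with an absorption term. For $\kappa\le1$ it implies
\begin{equation}\label{cons}
u_\xi+v_\eta=-\frac{\varepsilon(u+v)}{4t}\le0,\qquad
|(\sqrt t\,u)_\xi|\le\frac v{4\sqrt t},\qquad
|(\sqrt t\,v)_\eta|\le\frac u{4\sqrt t}.
\end{equation}

With all integrals in $z$ taken over slices of $\mathcal C$, define
\begin{equation}
\ell(t)=\int(u+v)\,dz,\qquad
\delta(t)=\|w(t)-\ell(t)w^*(t)\|,\qquad
\mathcal D(s,t)=\int_s^t\frac{dr}{2r}\int\varepsilon(u+v)\,dz .
\end{equation}
Let the influx $I(s,t)$ be the sum of the two integrals in (\ref{adm}),
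restricted to times in $[s,t]$.

\begin{lemma}\label{L2}
Let $\kappa\le1$. For any smooth solution on $\mathcal C$:

(a) $\ell(t)=\ell(s)+I(s,t)-\mathcal D(s,t)$.

(b) $\delta(6s)\le\rho\,\delta(s)+2I(s,6s)+2\mathcal D(s,6s)$ for
$s\ge\max(1,R)$.

(c) If the suprema in (\ref{adm}) are finite, then
$u+v\le C\,[1+I(1,t)]/t$ for $|z|\le\nu t$.
\end{lemma}

\pf (a) Apply Stokes' theorem to $u\,d\eta-v\,d\xi$ and use (\ref{cons}).

(b) Let $w'=(u',v')$ solve (\ref{mild}) with data $w(s)$, extended by zero
outside $\mathcal C$. It vanishes outside $\mathcal C$. Since $u'$ is
absolutely continuous in $\xi$ and $v'$ in $\eta$, we have $u'=0$ on
$\mathcal N_+$ and $v'=0$ on $\mathcal N_-$. By (\ref{tel}) and
(\ref{norms}),
\[
|u-u'|_\xi+|v-v'|_\eta\le\frac{\varepsilon(u+v)}{4t}.
\]
Integrating as in (a) gives
$\|w(6s)-w'(6s)\|\le I(s,6s)+\mathcal D(s,6s)$. By (a), the same quantity
bounds $|\ell(6s)-\ell(s)|$. Lemma~\ref{L1} gives
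$\|w'(6s)-\ell(s)w^*(6s)\|\le\rho\,\delta(s)$. Add the three estimates.

(c) We may take $t$ large. Follow the line of constant $\eta$ from $(t,z)$
to the past. It meets $\mathcal N_+$ at time $t'=(\eta-R)/2\ge t/C$.
Stokes' theorem on the past of $(t,z)$ in $\mathcal C$ bounds
$\int v\,d\xi$ along this segment by $\ell(1)+I(1,t)$. Then (\ref{cons})
gives $\sqrt t\,u\le[C+\ell(1)+I(1,t)]/\sqrt{t'}$. The bound for $v$ is
symmetric. \epf

\subsection{Convergence to the fixed points}

\begin{theorem}\label{T1}
Let $\kappa<1$ and let $\gamma$ be admissible. Then $t^{-K}\gamma t^{-K}$
has positive definite limits $\Gamma_\pm$ along $\mathcal N_\pm$, which
commute with $K$. As $t\to\infty$,
\begin{equation}\label{main}
\sup_{|z|\le t+R}\big|t^{-K}\gamma\,t^{-K}-\Gamma(\theta)\big|\to0,\qquad
\Gamma(\theta)=\Gamma_-^{1/2}
\big(\Gamma_-^{-1/2}\Gamma_+\Gamma_-^{-1/2}\big)^{\frac12+\frac\theta\pi}
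\Gamma_-^{1/2},
\end{equation}
and the solution converges to $t^K\Gamma(\theta)t^K$. After a constant
linear change of the $x^a$ this is the cosoliton (\ref{cosol}), where the
$e^{2\pi\lambda_i}$ are the eigenvalues of $\Gamma_-^{-1}\Gamma_+$. In
particular $\beta=(1-|k|^2-|\lambda|^2)/2$.
\end{theorem}

\pf \emph{Step 1: the norms.} Since $I(1,\infty)<\infty$,
Lemma~\ref{L2}(a) shows that $\mathcal D(1,\infty)<\infty$ and that $\ell$
has a limit $m\ge0$. As $\delta\le2\ell$ is bounded, (b) gives
$\limsup\delta\le\rho\limsup\delta$, so $\delta\to0$. The rescaled fields
$A_L=LA(Lt,Lz)$ and $B_L=LB(Lt,Lz)$ solve (\ref{sys}). Their norms tend to
$mu^*$ and $mv^*$ in $L^1$ on every slice. By (c) they are uniformly
bounded on compact subsets of $|z|<t$.

\emph{Step 2: the edges.} Put $G=Et^{-K}$, so that
$t^{-K}\gamma t^{-K}=G^TG$. From (\ref{AB}),
\begin{equation}\label{G}
G_\eta=T(A)G+\frac{[K,G]}{2t},\qquad G_\xi=T(B)G+\frac{[K,G]}{2t},\qquad
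G_z=T(A-B)G .
\end{equation}
Because $G$ is upper triangular, $[K,G]_{ij}=-\kappa_{ij}G_{ij}$. On
$\mathcal N_+$ the matrix $A$ is integrable, so $G$ is bounded by
Gronwall's inequality. Each entry then obeys
$(G_{ij})_\eta=-\kappa_{ij}G_{ij}/(2t)$ up to an integrable term. Entries
with $\kappa_{ij}>0$ therefore tend to zero, and the others converge. The
diagonal limits are positive, since $(\ln G_{ii})_\eta=A_{ii}$. The same
holds on $\mathcal N_-$. So $G$ has invertible limits $G_\pm$ commuting
with $K$, and $\Gamma_\pm=G_\pm^TG_\pm$.

The last equation in (\ref{G}) and the bound on $\ell$ show that $G$ and
$G^{-1}$ are bounded on $\mathcal C$. The matrices $G_L=G(Lt,Lz)$ are thus
uniformly Lipschitz on compact subsets of $|z|<t$. Any sequence
$L\to\infty$ has a subsequence along which $G_L\to G_\infty$ locally
uniformly. By Step~1, the variation of $G_L$ over the parts $|z|\ge\nu t$
of a slice is at most $C(\pi/2-\arcsin\nu)+o(1)$. The convergence is
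therefore uniform on each whole slice, if we extend $G_\infty$ by $G_\pm$
for $\pm z\ge t$, and this extension is continuous.

\emph{Step 3: the directions.} Suppose $m>0$, and let $X_L=A_L/(mu^*)$ and
$Y_L=-B_L/(mv^*)$. Since $\mathcal D(Lt_1,Lt_2)\to0$ for fixed $t_1<t_2$,
Step~1 implies that $\varepsilon(Lt,Lz)\to0$ locally in measure in
$|z|<t$. Every $1-\kappa_{ij}$ is positive, so (\ref{eps}) and bounded
convergence give
\[
X_L-Y_L\to0,\qquad[K,X_L]\to0\qquad\text{in }L^1_{\rm loc}.
\]
By (\ref{sys}), $\partial_\xi X_L$ and $\partial_\eta Y_L$ are locally
uniformly bounded. A translation of size $h$ therefore changes $X_L$ by at
most $Ch+2\|X_L-Y_L\|_{L^1}$, in local $L^1$ norms. By the
Kolmogorov--Riesz criterion, along a further subsequence $X_L$ and $Y_L$
converge in $L^1_{\rm loc}$ to a common bounded limit $X$, and $MX=X$.

We may now pass to the limit in (\ref{sys}), with $A_L\to mu^*X$ and
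$B_L\to-mv^*X$. As $w^*$ solves (\ref{tel}), what remains is
\[
X_\xi=-mv^*[W(X),X],\qquad X_\eta=mu^*[W(X),X].
\]
In particular $X$ is locally Lipschitz, and hence smooth. If $m=0$, the
same limits and equations hold with $X=0$.

\emph{Step 4: the limit.} On a slice, with a prime for $d/d\theta$, these
equations and (\ref{G}) become
\[
X'=\frac m\pi[W(X),X],\qquad G_\infty'=\frac m\pi\,T(X)G_\infty .
\]
Thus $G_\infty^{-1}XG_\infty$ is constant on the slice. For
$\Gamma=G_\infty^TG_\infty$ it follows that
$\Gamma^{-1}\Gamma'=(2m/\pi)G_\infty^{-1}XG_\infty$ is constant. Therefore
$\Gamma_-^{-1/2}\Gamma\,\Gamma_-^{-1/2}=\exp[(\theta+\pi/2)N]$ with $N$
symmetric. The condition $\Gamma(\pi/2)=\Gamma_+$ fixes $N$, because a
positive matrix has a unique symmetric logarithm.

The limit is thus the one in (\ref{main}), independently of the
subsequence. Steps~1 and~3 give the required convergence of first
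derivatives. Finally, $N$ commutes with $K$, and diagonalizing them
together gives (\ref{cosol}). \epf

The convergence proof did not use $\det\gamma=t^2$ or $\tr K=1$. A
massless scalar field $\phi$, normalized by
$R_{\mu\nu}=\phi_\mu\phi_\nu$, leaves (\ref{field}) unchanged and adds
$t\phi_\eta^2$ and $t\phi_\xi^2$ to (\ref{feq}). Moreover $e^{2\phi}$
solves (\ref{field}) with $n=1$, where $\kappa=0$. If $e^{2\phi}$ is
admissible for some real $k_0$, the theorem shows that
$\phi-k_0\ln t-\lambda_0\theta$ tends uniformly to a constant, for some
$\lambda_0$. So Theorem~\ref{T1} holds with any number of such fields,
each adding a component $k_0$ to $k$ and $\lambda_0$ to $\lambda$ in $f^*$
and $\beta$.

For data on the whole line, the limit can be read off at $t=1$.

\begin{lemma}\label{L3}
Let $\kappa\le1$, and let $\gamma$ be a smooth solution for $t\ge1$.
Suppose that at $t=1$ the function $u+v$ is integrable and $O(1/|z|)$.
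Then $\gamma$ is admissible with $R=0$, and
$G_\pm=\lim_{z\to\pm\infty}\Pi E(1,z)$, where $\Pi$ deletes the entries
with $k_i\ne k_j$.
\end{lemma}

\pf Take a characteristic triangle with base on $t=1$. By (\ref{cons}) the
fluxes $\int u\,d\eta$ and $\int v\,d\xi$ through its sides are bounded by
the integral of $u+v$ over the base. This gives the first half of
(\ref{adm}), and also $\sqrt t\,(u+v)\le C$ everywhere. If $\sigma(t)$ is
the maximum of $u$ and $v$ on a slice of the triangle, then
$\sqrt t\,\sigma(t)\le\sigma(1)+\int_1^t\sigma(r)\,dr/(2\sqrt r)$, so
$\sigma(t)\le\sigma(1)$. Hence $v\le C/z$ for $z\ge2t$.

Now integrate $(\sqrt t\,u)_\xi\le v/(4\sqrt t)$ at constant $\eta$, from
$t=1$ to $\mathcal N_+$. The initial term is $O(1/\eta)$. The part
$t\le\eta/3$ contributes $O(\eta^{-1/2})$ by the pointwise bound, and the
rest does so by the flux bound. Thus $tu$ is bounded on $\mathcal N_+$.

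Along the same segment $\int v\,d\xi\to0$ as $\eta\to\infty$. Indeed, for
any $b>0$ the part $\xi<-b$ is at most $\int_{z>b}(u+v)(1,z)\,dz$, and the
rest is $O(b\,\eta^{-1/2})$. Since $\Pi$ is multiplicative on upper
triangular matrices, (\ref{G}) gives $(\Pi G)_\xi=\Pi T(B)\,\Pi G$. So
$\Pi G$ has the same limit at both ends of the segment. The left side is
symmetric. \epf

\section{Four-Dimensional Case}\label{four}

\subsection{Conserved charges}

For $n=2$ write
\begin{equation}
\gamma_{ab}\,dx^adx^b=t\,[\,e^P(dx+Q\,dy)^2+e^{-P}dy^2\,],\qquad
P=-\kappa\ln t+p .
\end{equation}
Then $u^2=p_\eta^2+e^{2P}Q_\eta^2$ and $v^2=p_\xi^2+e^{2P}Q_\xi^2$. In
particular $p$ is bounded on $\mathcal N_\pm$ for an admissible solution.
We regard $\Phi=(P,Q)$ as a map into the hyperbolic plane
$dP^2+e^{2P}dQ^2$. The field equations are
\begin{gather}
P_{\xi\eta}+\frac{P_\xi+P_\eta}{4t}=e^{2P}Q_\xi Q_\eta,\qquad
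(te^{2P}Q_\eta)_\xi+(te^{2P}Q_\xi)_\eta=0,\label{PQ}\\
(\ln f)_\eta=\frac t2|\Phi_\eta|^2-\frac1{8t},\qquad
(\ln f)_\xi=\frac t2|\Phi_\xi|^2-\frac1{8t}.\label{f2}
\end{gather}
The RG map with parameter $\kappa$ is $P_L=P(Lt,Lz)+\kappa\ln L$,
$Q_L=L^{-\kappa}Q(Lt,Lz)$.

Two transformations preserve (\ref{PQ})~\cite{RW}. The first is the
Gowdy-to-Ernst map
\begin{equation}\label{dual}
\tilde P=-P-\ln t,\qquad\tilde Q_\eta=te^{2P}Q_\eta,\qquad
\tilde Q_\xi=-te^{2P}Q_\xi .
\end{equation}
It is an involution up to a constant in $Q$, and it turns the RG map with
parameter $\kappa$ into the one with parameter $1-\kappa$. We have
$e^{\tilde P}\tilde Q_\eta=e^PQ_\eta$ and
$e^{\tilde P}\tilde Q_\xi=-e^PQ_\xi$, so it changes $|\Phi_\eta|$ and
$|\Phi_\xi|$ by at most $1/(2t)$. The second is the inversion
$x\leftrightarrow y$, which we apply to $\tilde\Phi$:
\begin{equation}\label{inv}
\hat P=-\tilde P+\ln(1+\chi^2),\qquad e^{\hat P}\hat Q=\chi,\qquad
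\text{where }\chi=e^{\tilde P}\tilde Q .
\end{equation}
It is an isometry of the hyperbolic plane and reverses the sign of the RG
parameter.

Let $\Phi$ be admissible with $\kappa>1$. On $\mathcal N_+$ we have
$|\tilde Q_\eta|\le Ct^{1-\kappa}u$, and similarly on $\mathcal N_-$. So
$\tilde Q$ has limits along both rays, and we define the \emph{charge}
\begin{equation}
q=\lim_{\mathcal N_+}\tilde Q-\lim_{\mathcal N_-}\tilde Q .
\end{equation}
If $Q$ is constant on each ray, as for data that are diagonal for
$|z|\ge1+R$, this is the conserved quantity
\begin{equation}\label{q}
q=\int te^{2P}Q_t\,dz .
\end{equation}

\begin{lemma}\label{L4}
Let $\Phi$ be admissible with $\kappa>1$ and $q=0$. Normalize $\tilde Q$
so that it tends to zero along both rays. Then $\hat\Phi$ is admissible
with parameter $\kappa-1$.
\end{lemma}

\pf On $\mathcal N_+$ we have $\tilde P=(\kappa-1)\ln t+O(1)$. Integrating
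$\tilde Q_\eta$ from infinity gives
\[
|\chi(\eta)|\le C\int_\eta^\infty(t/t')^{\kappa-1}\,u(\eta')\,d\eta' .
\]
Hence $\chi$ is bounded, and $\int|\chi|\,d\eta/t<\infty$ by Fubini's
theorem. Since $\tilde P_\eta=O(1/t)$, the function
$\chi_\eta=\tilde P_\eta\chi+e^PQ_\eta$ is integrable and $O(1/t)$. The
same is then true of the $\eta$ derivative of
$\hat P+(\kappa-1)\ln t=p+\ln(1+\chi^2)$, and of
$e^{\hat P}\hat Q_\eta=\chi_\eta-\hat P_\eta\chi$. The other ray is
symmetric. \epf

This defines a sequence of charges. Put $q_1=q$. If $q_1=0$ and
$\kappa>2$, let $q_2$ be the charge of $\hat\Phi$, and continue in the
same way. Thus $q_j$ is defined when $j<\kappa$ and all earlier charges
vanish. For $\kappa=1$ there are no charges.

\subsection{Late-time classification}

\begin{theorem}\label{T2}
Let $n=2$ and $\kappa\ge1$, and let the solution be admissible.

(i) If $q_j=0$ for all integers $1\le j<\kappa$, the solution converges to
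a fixed point.

(ii) Otherwise let $q_j$ be the first nonzero charge. For every $\nu<1$,
uniformly in $|z|\le\nu t$ as $t\to\infty$,
\begin{equation}\label{cube}
\ln f=\frac{(\kappa-j)^2}{3\pi^2}\,(\ln t)^3+O\big((\ln t)^2\big).
\end{equation}
In particular the solution converges to no fixed point, for any choice of
scaling exponents.

(iii) If $q_1\ne0$, then uniformly on $\mathcal C$
\begin{equation}\label{multi}
\ln\gamma_{xx}=-\frac{2(\kappa-1)}\pi\,|\theta|\,\ln t+O(1).
\end{equation}
\end{theorem}

\pf (i) We first show that, for any $\kappa>0$, convergence of
$\tilde\Phi$ with parameter $1-\kappa$ implies convergence of $\Phi$. By
(\ref{dual}), $P_L$ converges. Also $dQ_L$ is locally bounded and tends in
$L^1_{\rm loc}$ to a smooth closed form, homogeneous of degree $\kappa$.
This form is $dQ^*$ for a function $Q^*$ homogeneous of degree $\kappa$.
With $c(L)=Q_L(1,0)-Q^*(1,0)$, it follows that $Q_L-Q^*-c(L)\to0$ locally
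uniformly. At the point $(2,0)$ this says $2^\kappa c(2L)-c(L)\to0$, which
forces $c(L)\to0$. So $\Phi$ converges.

If $\kappa=1$, then $\tilde P=-p$ and $\tilde\Phi$ is admissible with
parameter $0$. It converges by Theorem~\ref{T1}, and hence so does $\Phi$.
If $\kappa>1$ and all charges vanish, repeated use of Lemma~\ref{L4} leads
to an admissible solution with parameter in $(0,1]$, which converges.
Undoing the inversions and the Gowdy-to-Ernst maps one at a time preserves
convergence.

(iii) Put $\mu=\kappa-1$. We apply Lemma~\ref{L2} to $\tilde\Phi$ with the
choice $K=\diag(\frac12,\frac12)$, so that in this part
$u=|\tilde\Phi_\eta|$ and $v=|\tilde\Phi_\xi|$. On $\mathcal N_+$, $u$
differs from $\mu/(2t)$ by an integrable $O(1/t)$ term, and so does $v$ on
$\mathcal N_-$. Thus
\[
I(1,t)=2\mu\ln t+O(1).
\]
The distance $d$ between points $(P,Q)$ and $(P',Q')$ of the hyperbolic
plane is given by $2\cosh d=2\cosh(P-P')+e^{P+P'}(Q-Q')^2$. Therefore
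\begin{equation}\label{dist}
|P-P'|\le d,\qquad e^{P+P'}(Q-Q')^2\le e^d .
\end{equation}
Let $(\tilde P_\pm,\tilde Q_\pm)$ be the values of $\tilde\Phi$ at the two
ends of the slice at time $t$. Then $\tilde P_\pm=\mu\ln t+O(1)$ and
$\tilde Q_+-\tilde Q_-\to q\ne0$. By (\ref{dist}) these points are at
least $2\mu\ln t-C$ apart. Their distance is at most $\ell(t)$, because
$|\tilde\Phi_z|\le u+v$.

Comparison with Lemma~\ref{L2}(a) shows that only a finite part of the
infinite influx is absorbed: $\mathcal D(1,\infty)<\infty$. Since
$I(s,6s)$ is bounded, the three parts of that lemma yield
\begin{equation}\label{est}
\ell=2\mu\ln t+O(1),\qquad\delta=O(1),\qquad
u+v=O(t^{-1}\ln t)\quad\text{for }|z|\le\nu t .
\end{equation}

Put $U=(2\mu/\pi)\,\theta\ln t$. Integrate $u+v$ from $z$ to either end of
the slice, using (\ref{est}) and $u^*+v^*=\theta_z/\pi$. The distances
from $\tilde\Phi(t,z)$ to the two end points then satisfy
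$d_\pm\le\mu\ln t\mp U+C$. By (\ref{dist}),
\[
\tilde P\ge\pm U-C,\qquad
e^{\tilde P}(\tilde Q-\tilde Q_\pm)^2\le Ce^{\mp U}.
\]
For large $t$, one of the two numbers $|\tilde Q-\tilde Q_\pm|$ is at
least $|q|/4$. Hence $\tilde P=|U|+O(1)$. Since
$\gamma_{xx}=te^P=e^{-\tilde P}$, this is (\ref{multi}).

(ii) Apply Lemma~\ref{L4} $j-1$ times and then the Gowdy-to-Ernst map.
By the proof of (iii), the resulting solution satisfies (\ref{est}) with
$\mu=\kappa-j$. Its $u$ and $v$ differ from the original $|\Phi_\eta|$ and
$|\Phi_\xi|$ by at most $j/(2t)$. So on $|z|\le\nu t$ the pairs
$(|\Phi_\eta|,|\Phi_\xi|)$ and $\ell w^*$ are both $O(t^{-1}\ln t)$, and
they differ by $O(1)$ in $L^1(dz)$. Their squares therefore differ by
$O(t^{-1}\ln t)$ in $L^1(dz)$.

Let $F(t)$ be the average of $\ln f$ over $|z|\le\nu t$. We use
$t\partial_t+z\partial_z=\xi\partial_\xi+\eta\partial_\eta$, equation
(\ref{f2}) and the identity $\eta u^{*2}+\xi v^{*2}=1/(2\pi^2t)$ to get
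\[
t\frac{dF}{dt}=\frac1{2\nu t}\int_{-\nu t}^{\nu t}
\Big[\frac t2\big(\eta|\Phi_\eta|^2+\xi|\Phi_\xi|^2\big)-\frac14\Big]dz
=\frac{\ell^2}{4\pi^2}+O(\ln t)=\frac{\mu^2}{\pi^2}(\ln t)^2+O(\ln t).
\]
Also $(\ln f)_z=O(t^{-1}(\ln t)^2)$, so $\ln f-F=O((\ln t)^2)$.
Integration gives (\ref{cube}). Convergence to a fixed point would imply
$\ln f(t,0)=O(\ln t)$, so it is excluded. \epf

Among data that are diagonal outside a bounded interval, the integral
(\ref{q}) is nonzero on an open and dense set. This set contains
arbitrarily small compactly supported perturbations of every Kasner metric
with $\kappa>1$.

These solutions also show that the threshold in Theorem~\ref{T1} cannot be
raised above $1$ in any dimension. Given $K$ with $k_n-k_1>1$, multiply
one of them by $t^{k_1+k_n-1}$ and place it in the $(x^1,x^n)$ block of
$\gamma$, leaving the other directions Kasner. This changes $\ln f$ by a
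multiple of $\ln t$, so (\ref{cube}) persists.

\section{Discussion}\label{discuss}

We have determined the late-time RG flow of every admissible vacuum $G_2$
cosmology in four dimensions. The outcome is summarized in
Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Background and data & State inside the light-cone & $\ln f(t,0)$\\
\hline
$\kappa<1$, all data & the cosoliton (\ref{main}) & $(-\beta+o(1))\ln t$\\
$\kappa=1$, all data & a fixed point & $(-\beta+o(1))\ln t$\\
$\kappa>1$, all charges zero & a fixed point & $(-\beta+o(1))\ln t$\\
$\kappa>1$, first nonzero charge $q_j$ & no fixed point &
$\sim(\kappa-j)^2(\ln t)^3/(3\pi^2)$\\
\hline
\end{tabular}
\caption{Late-time behavior of admissible solutions in four dimensions.}
\label{tab}
\end{table}

For $0<\kappa<1$ and the data of Lemma~\ref{L3}, the parameters
of~\cite{IJ} are now explicit functions of the Cauchy data:
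\begin{equation}
\alpha=\frac\kappa2,\qquad
\triangle=-\left[\frac{P(1,+\infty)-P(1,-\infty)}{2\pi}\right]^2,\qquad
\beta=\triangle+\frac14-\alpha^2 .
\end{equation}
All other details, including the whole second polarization, are absent
from the limit. The limit is Kasner exactly when $P$ has the same value at
both ends.

Our conclusion about cosolitons differs from that of~\cite{IJ} because of
the boundary condition. The growing modes found there behave as $t^\omega$,
$\omega>0$, on the light-cone itself. They are driven by an infinite
influx and violate (\ref{adm}). This is the mechanism noticed in~\cite{HJ}
for linear cylindrical waves.

Localized data do produce an instability, but it needs the second
polarization. It occurs exactly when $\kappa>1$, that is, when one of the
two Killing directions contracts in the Kasner background. The
self-similarity hypothesis then fails generically. By (\ref{multi}),
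$\gamma_{xx}$ still follows a power law along each ray of constant $z/t$.
However, the exponent varies with the ray, from $1-\kappa$ on the
light-cone to $0$ at the center, and it does not depend on the size of the
perturbation.

Several questions remain. We have given no rate of convergence in
Theorem~\ref{T1}. For $n\ge3$ and $\kappa\ge1$ we have no classification,
only examples of nonconvergence when $\kappa>1$. We have also not treated
different Kasner exponents on the two sides, perturbations of the soliton
exterior that extend to spatial infinity, or scalar fields with a
potential.

\begin{thebibliography}{99}
\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical
Systems in Cosmology} (Cambridge University Press, 1997).
\bibitem{BKL} J. Bricmont, A. Kupiainen and G. Lin, Commun. Pure Appl.
Math. \textbf{47}, 893 (1994).
\bibitem{IJ} J. Ib\'a\~nez and S. Jhingan, Phys. Rev. D \textbf{70},
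063507 (2004), gr-qc/0405021.
\bibitem{BV} V. Belinski and E. Verdaguer, \emph{Gravitational Solitons}
(Cambridge University Press, 2001).
\bibitem{HJ} T. Harada and S. Jhingan, \emph{Renormalization group
approach to Einstein-Rosen waves}, arXiv:1302.4161.
\bibitem{J} T. Jurke, Class. Quantum Grav. \textbf{20}, 173 (2003).
\bibitem{R} H. Ringstr\"om, Commun. Pure Appl. Math. \textbf{57}, 657
(2004), gr-qc/0303062.
\bibitem{MT} C. Mu\~noz and J. Trespalacios, \emph{Global existence and
long time behavior in Einstein-Belinski-Zakharov soliton spacetimes},
arXiv:2305.01414.
\bibitem{M} V. Moncrief, Ann. Phys. (N.Y.) \textbf{132}, 87 (1981).
\bibitem{RW} A. D. Rendall and M. Weaver, Class. Quantum Grav.
\textbf{18}, 2959 (2001).
\bibitem{R2} H. Ringstr\"om, Commun. Pure Appl. Math. \textbf{59}, 977
(2006).
\bibitem{L} W. C. Lim, \emph{New explicit spike solution -- non-local
component of the generalized Mixmaster attractor}, arXiv:0710.0628.
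\bibitem{LS} P. G. LeFloch and J. Smulevici, J. Differential Equations
\textbf{260}, 1496 (2016).
\bibitem{GO} R. Garra and E. Orsingher, \emph{Random flights related to
the Euler-Poisson-Darboux equation}, arXiv:1411.0648.
\end{thebibliography}

\end{document}
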